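\documentclass[twocolumn,aps,prb]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\def\av#1{\langle #1\rangle}
\def\Pr{{\rm P}}

\begin{document}

\title{Conductivity at the Weyl point with charged impurities
--- a logarithmic law from percolating electron and hole networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-coupling behavior of the dc conductivity of a neutral three-dimensional Weyl system with charged impurities, keeping the screening fully nonlinear.
For a small fine structure constant $\alpha$, a semiclassical expansion reduces the problem to a parameter-free random conductor whose local conductivity vanishes on the $p$-$n$ junctions.
We prove that the junctions of this conductor carry no current, that its electron and hole regions both percolate with a positive conductivity, and that the total obeys an explicit upper bound.
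For one node and impurity density $n_{\rm i}$, this gives
$\sigma\simeq{\cal C}e^2n_{\rm i}^{1/3}/[\hbar\ln(1/\alpha)]$
with a universal number $0<{\cal C}\le1/(2^{4/3}\pi)$.
The finite limit predicted by the self-consistent Born approximation is therefore absent, and the earlier puddle estimate is replaced by bounds from both sides.
\end{abstract}

\maketitle

\section{Introduction}

In a Weyl semimetal the conduction and valence bands meet at isolated points, where the density of states of the clean system vanishes.
Conduction at such a Weyl point is produced by disorder, and it is sensitive to the kind of disorder present.\cite{review,OK1}
Charged impurities are a particularly important case, since their potential is screened only by the carriers that it creates.

Here we consider the Weyl-point conductivity for charged impurities of density $n_{\rm i}$, at a small effective fine structure constant $\alpha$.
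Away from the Weyl point the Boltzmann theory applies.\cite{BHB,DHM}
At the Weyl point, Ominato and Koshino\cite{OK2} used the self-consistent Born approximation (SCBA) and found that the conductivity stays finite as $\alpha\to0$, with the estimate $0.038\,e^2n_{\rm i}^{1/3}/\hbar$.
Skinner\cite{Skinner} inserted the typical carrier density of electron-hole puddles into the Boltzmann formula for a uniform system, and obtained an estimate proportional to $n_{\rm i}^{1/3}/\ln(1/\alpha)$.
Later works averaged over the puddles by effective medium theory\cite{RMA} and studied the crossover to the doped regime.\cite{RS}
The SCBA and the puddle estimate disagree, and none of these calculations bounds the conductivity from either side.

The difficulty is that the local conductivity vanishes on the surfaces separating electrons from holes.
An average over the values of the potential cannot tell whether the current is able to avoid them.
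In graphene the puddles are at the percolation threshold, and the network model of Ref.\ \onlinecite{CFAA} is governed by the junctions.
In three dimensions one usually invokes the empirical rule that a volume fraction of about 17\% percolates.\cite{HSS}
Percolation of both signs was proved by Duminil-Copin, Rivera, Rodriguez and Vanneuville\cite{DRRV} for a class of smooth Gaussian fields.
The screened Coulomb potential is outside this class, being neither differentiable nor Gaussian.

We resolve this point for the nonlinear screening equation itself.
For $g$ nodes we find, as $\alpha\to0$,
\begin{align}
&\sigma(0)\simeq{\cal C}\,\frac{e^2}{\hbar}\,
\frac{(g n_{\rm i})^{1/3}}{\ln(1/\alpha)},
\label{eq_main}\\
&0<{\cal C}\le\frac{1}{2^{4/3}\pi}\approx0.126.
\notag
\end{align}
The number ${\cal C}$ is defined by a variational problem with no parameters, and does not depend on the transparency of the junctions.
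Half of the current is carried by an infinite electron network and half by an infinite hole network.
Both networks survive in a finite window of doping.

The argument has two parts.
The reduction to a random conductor is a leading-order semiclassical expansion, for which we identify the small parameters. We do not claim it as a mathematical theorem about the Kubo formula.
The statements about the resulting conductor are proved.
We do not obtain the value of ${\cal C}$, and our lower bound on it is not numerically explicit.

Section \ref{sec_form} sets up the model and states the results.
Section \ref{sec_upper} treats the junctions and the upper bound, and Sec.\ \ref{sec_lower} the percolation and the lower bound.
In Sec.\ \ref{sec_dis} we compare with the SCBA and discuss the range of validity, before concluding in Sec.\ \ref{sec_conc}.
Estimates on the screening equation are proved in the Appendix.

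\section{Formulation}
\label{sec_form}

\subsection{Hamiltonian and screening}

We take $g$ uncoupled nodes at zero temperature, each described by
\begin{align}
{\cal H}=\hbar v\,\bm{\sigma}\cdot\bm{k}+V(\bm{r}).
\end{align}
Here $V$ is the self-consistent potential of the carriers and of independently placed impurities with charges $\pm e$.
The total impurity density is $n_{\rm i}=q_0^3$, and the mean excess of donors is $\bar n$.
With the dielectric constant $\kappa$, we set $\alpha=e^2/(\kappa\hbar v)$ and let $\alpha\to0$ at fixed $g$.

Let $k(\bm{r})=[\varepsilon_{\rm F}-V(\bm{r})]/(\hbar v)$ be the local Fermi wave number, taken negative for holes.
In the Thomas-Fermi theory the carrier density is $gk^3/(6\pi^2)$, and the Poisson equation reads
\begin{align}
-\nabla^2k+\frac{2g\alpha}{3\pi}k^3=4\pi\alpha\,\rho(\bm{r}),
\end{align}
where $\rho$ is the density of donors minus that of acceptors.
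We introduce the scales
\begin{align}
r_0=\Bigl(\frac{3}{32\pi g}\Bigr)^{1/3}\frac{1}{\alpha q_0},
\quad
k_0=\Bigl(\frac{3\pi}{2g\alpha}\Bigr)^{1/2}\frac{1}{r_0},
\end{align}
which agree up to numerical factors with the puddle size and depth of Ref.\ \onlinecite{Skinner}.
Since $k_0r_0\sim\alpha^{-1/2}$ is large, the Thomas-Fermi theory is justified.
Since $n_{\rm i}r_0^3\sim\alpha^{-3}$ is large, the fluctuation of $\rho$ may be replaced by Gaussian white noise.
With $\bm{r}=r_0\bm{x}$ and $k=k_0\phi$ we obtain
\begin{align}
-\nabla^2\phi+\phi^3=\xi+\nu,
\label{eq_TF}
\end{align}
where $\av{\xi(\bm{x})\xi(\bm{x}')}=\delta(\bm{x}-\bm{x}')$ and $\nu=\bar n\,(r_0^3/n_{\rm i})^{1/2}$.
The Weyl point is $\nu=0$.
We denote the solution by $\phi[\xi+\nu]$.

\subsection{Local conductivity}

Fourier components of $V$ with $q\gg1/r_0$ are unscreened, and have the power spectrum $n_{\rm i}|u(q)|^2$ with $u(q)=4\pi e^2/(\kappa q^2)$.
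Those with $1/l<q<|k|$ scatter an electron, where $l=v\tau$ is the transport mean free path.
Longer wavelengths form the landscape in which it diffuses.
The golden rule gives the usual small-angle result\cite{BHB,RS}
\begin{align}
\frac1\tau=\frac{2\pi\alpha^2n_{\rm i}v}{k^2}\Lambda,
\quad
\Lambda=2\ln(|k|l)\simeq\ln\frac1\alpha .
\end{align}
In the last step we used $l=8\pi r_0\phi^2/\Lambda$ and dropped terms of order $\ln\Lambda$ and $\ln|\phi|$.

Over a short distance $d$ the mean square change of $\phi$ is $d/(4\pi r_0)$.
Over one mean free path it is therefore $2\phi^2/\Lambda$, so the relative change is small.
The interference parameter $1/(|k|l)\sim\alpha^{1/2}\Lambda/|\phi|^3$ is also small, except in a junction layer $|\phi|\lesssim\alpha^{1/6}$ (up to logarithms).
Outside this layer Ohm's law holds locally, with the conductivity $ge^2k^2l/(6\pi^2\hbar)$.
We write it as
\begin{align}
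&\sigma_{\rm loc}(\bm{x})=\sigma_1\,[\phi^4(\bm{x})+\delta(\bm{x})],
\label{eq_loc}\\
&\sigma_1=\frac{ge^2k_0^4}{12\pi^3\hbar\alpha^2n_{\rm i}\Lambda}
=\Bigl(\frac{256\pi g}{3}\Bigr)^{1/3}\frac{e^2q_0}{\hbar\Lambda}.
\label{eq_sigma1}
\end{align}
The term $\delta\ge0$ represents the extra conduction near the junctions, where the Coulomb logarithm is smaller and Klein tunneling operates.
At the edge of the layer $\sigma_{\rm loc}\sim e^2|k|/\hbar$, so $\delta$ is of order $\alpha^{2/3}$ up to logarithms.
We use only that $\av{\delta}\to0$.

\subsection{Macroscopic conductivity}

From now on, lengths are measured in units of $r_0$.
The macroscopic conductivity of a stationary isotropic medium with local conductivity $s(\bm{x})$ is given by the principle of least dissipation,\cite{JKO}
\begin{align}
K[s]=\inf_\chi\,\av{s\,|\hat{\bm{e}}+\nabla\chi|^2}.
\label{eq_K}
\end{align}
Here $\hat{\bm{e}}$ is the unit vector along $x_1$, and $\chi$ runs over stationary random functions with $|\chi|$ and $|\nabla\chi|$ bounded by constants.

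For fixed $\chi$, adding $\delta$ to $s$ raises the average by at most a constant times $\av{\delta}$.
Hence $K[\phi^4+\delta]\to K[\phi^4]$, and
\begin{align}
\sigma\simeq\sigma_1K[\phi^4].
\label{eq_sigma}
\end{align}
It is not evident that $K[\phi^4]$ differs from zero.

Let $1(\cdot)$ be the indicator function, and define
$K_{\rm e}=K[\phi^41(\phi>0)]$ and $K_{\rm h}=K[\phi^41(\phi<0)]$.
We shall prove three statements.
First, for every $\nu$,
\begin{align}
K[\phi^4]=K_{\rm e}+K_{\rm h}.
\label{eq_split}
\end{align}
Second, at $\nu=0$,
\begin{align}
K[\phi^4]\le3^{1/3}(8\pi)^{-4/3}.
\label{eq_upper}
\end{align}
Third, there are $\epsilon,\nu_{\rm c}>0$ such that for all $\nu\ge-\nu_{\rm c}$ the region $\phi>\epsilon$ almost surely has an infinite component, and
\begin{align}
K[1(\phi>\epsilon)]>0.
\label{eq_lower}
\end{align}
By symmetry $K_{\rm h}(\nu)=K_{\rm e}(-\nu)$, and clearly $K_{\rm e}\ge\epsilon^4K[1(\phi>\epsilon)]$.
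Equation (\ref{eq_main}) then follows with ${\cal C}=(256\pi/3)^{1/3}K[\phi^4]$.

\subsection{Properties of the screened potential}
\label{sec_prop}

Below, $c$ and $C$ are positive constants which may change from line to line.
Let $B(\bm{x},R)$ be the ball of radius $R$ about $\bm{x}$.
For $R\ge4$, let $\phi_R(\bm{x})$ be the value at $\bm{x}$ of the solution of Eq.\ (\ref{eq_TF}) in $B(\bm{x},R)$ that vanishes on the surface.
It depends only on the noise in this ball.
The Appendix proves the following for each fixed $\nu$.

(i) Equation (\ref{eq_TF}) has a unique continuous solution in the whole space, and $|\phi-\phi_R|\le6/R$.
Both fields are stationary and isotropic, are odd in $\xi+\nu$, and increase when a nonnegative function is added to $\xi$.

(ii) There is a stationary $M(\bm{x})\ge1$, with all moments finite, that depends only on the noise in $B(\bm{x},4)$.
For any solution in $B(\bm{x},3)$, it bounds the modulus and the H\"older constant of exponent $\gamma=0.49$ on $B(\bm{x},1)$.

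(iii) Add to $\xi$ a nonnegative function that is at least $t$ on $B(\bm{x},1)$.
If the old and new solutions are bounded by $M_0\ge1$ on that ball, the value at $\bm{x}$ rises by at least $t/(9M_0^2)$.

(iv) $\Pr(|\phi(\bm{x})|\le\eta)\le C\eta^{1/2}$, and $\Pr(\phi_R(\bm{x})=0)=0$.

(v) For large $R$ there is an event of probability at least $1-Ce^{-cR}$, depending only on the noise in $B(\bm{x},R)$, on which $|\phi-\phi_R|\le Ce^{-cR}$ throughout $B(\bm{x},1)$.

We also use two standard tools.\cite{Grimmett}
The first is the Harris inequality,\cite{Harris} which says that increasing events are positively correlated.
It extends to white noise by conditioning on the averages of $\xi$ over finer and finer cells.
It remains valid when the noise in a given region is held fixed.

The second is the Peierls estimate.
Suppose that lattice sites are bad with probability at most $p_0$, with a fixed range of dependence.
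Consider self-avoiding paths of $\ell$ sites from a given site, allowing diagonal steps.
Any $\ell/2$ sites include $c\ell$ independent ones, so
\begin{align}
\Pr(\text{some path is at least half bad})\le(Cp_0^{\,c})^\ell .
\label{eq_peierls}
\end{align}

\section{Junctions and the upper bound}
\label{sec_upper}

\subsection{Decoupling of electrons and holes}

The inequality $K[\phi^4]\ge K_{\rm e}+K_{\rm h}$ is immediate from Eq.\ (\ref{eq_K}).
For the converse, we join arbitrary trial functions $\chi_{\rm e}$ and $\chi_{\rm h}$ across the junctions.

Let $d(\bm{x})$ be the distance to the set $\phi=0$, with the sign of $\phi$.
For $0<t<1$, let $\Theta$ be $1/2+d/t$ truncated to the interval $[0,1]$, and put
$\chi=\Theta\chi_{\rm e}+(1-\Theta)\chi_{\rm h}$.
Outside the layer $|d|\le t/2$, this equals $\chi_{\rm e}$ in the electron region and $\chi_{\rm h}$ in the hole region.
Inside, $|\hat{\bm{e}}+\nabla\chi|\le C/t$, and $|\phi|\le Mt^\gamma$ by (ii).
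By the Schwarz inequality, the layer dissipates at most
\begin{align}
Ct^{4\gamma-2}\av{M^8}^{1/2}\,\Pr(|\phi|\le Mt^\gamma)^{1/2}.
\label{eq_layer}
\end{align}
From (ii) and (iv), the last probability is at most
$\Pr(|\phi|\le t^{0.4})+\Pr(M>t^{-0.09})\le Ct^{0.2}$.
Expression (\ref{eq_layer}) is thus $O(t^{0.06})$, and $t\to0$ proves Eq.\ (\ref{eq_split}).

The voltage can therefore jump across a junction at no cost.
Any conductivity of order $\sigma_1$ must come from paths along which the carrier type does not change.

\subsection{Variational bound}

We set $\nu=0$.
The choice $\chi=0$ gives $K[\phi^4]\le\av{\phi^4}$.
To bound this moment, we compare $\phi$ with the linearly screened potential
\begin{align}
\psi=(-\nabla^2+m^2)^{-1}\xi,
\quad
\av{\psi^2}=\frac{1}{8\pi m}.
\label{eq_psi}
\end{align}
The field of its screening charge is the stationary Gaussian field
$\bm{F}_\psi=-m^2\nabla(-\nabla^2)^{-1}\psi$, with
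\begin{align}
\av{|\bm{F}_\psi|^2}=\int\!\frac{{\rm d}\bm{q}}{(2\pi)^3}\frac{m^4}{q^2(q^2+m^2)^2}=\frac{m}{8\pi}.
\end{align}

Consider potentials $f=\psi+w$, where $w$ is stationary and differentiable, and $w$ and $\nabla w$ have finite moments.
Put $\bm{F}[f]=\bm{F}_\psi+\nabla w$, so that $\nabla\cdot\bm{F}[f]=\nabla^2f+\xi$.
Neither this class nor $\bm{F}[f]$ depends on the choice of $m$.
The estimates in the Appendix show that $\phi$ belongs to the class.
For $\lambda>0$ we define the energy density
\begin{align}
E_\lambda[f]=\Bigl\langle\frac12|\bm{F}[f]|^2+\frac\lambda4f^4\Bigr\rangle .
\end{align}

Let $\phi_\lambda$ solve $-\nabla^2\phi_\lambda+\lambda\phi_\lambda^3=\xi$, which means $\nabla\cdot\bm{F}[\phi_\lambda]=\lambda\phi_\lambda^3$.
The average of a stationary divergence is zero, so the first variation of $E_\lambda$ vanishes at $\phi_\lambda$.
By convexity, $\phi_\lambda$ attains the minimum, which we call $E(\lambda)$.

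The noise $\lambda^{1/2}\xi(\lambda^{1/3}\bm{x})$ has the same law as $\xi$, and the corresponding solution is $\lambda^{-1/6}\phi(\lambda^{1/3}\bm{x})$.
This gives $E(\lambda)=\lambda^{1/3}E(1)$.
Taking $\phi$ as a trial function, we have for all $\lambda>0$
\begin{align}
\lambda^{1/3}E(1)\le E(1)+\frac{\lambda-1}{4}\av{\phi^4},
\end{align}
with equality at $\lambda=1$.
The slopes must agree there, so $\av{\phi^4}=4E(1)/3$.

Taking $\psi$ as a trial function then gives
\begin{align}
\av{\phi^4}\le\frac43\left[\frac{m}{16\pi}+\frac{3}{4(8\pi m)^2}\right].
\end{align}
The right-hand side is smallest at $m^3=3/(8\pi)$, where
\begin{align}
m^2=3\av{\psi^2},
\quad
\av{\phi^4}\le\av{\psi^4}=3^{1/3}(8\pi)^{-4/3}.
\label{eq_m}
\end{align}
This proves Eq.\ (\ref{eq_upper}).

\section{Percolation and the lower bound}
\label{sec_lower}

We now prove Eq.\ (\ref{eq_lower}).
From Ref.\ \onlinecite{DRRV} we take the idea of connecting many independent critical planes inside a slab and then coarse graining.
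The connections there are constructed for smooth Gaussian fields.
We construct them by a conditional second-moment argument, which needs only the properties in Sec.\ \ref{sec_prop}.

We work at $\nu=0$ until Sec.\ \ref{sec_true}.
Let $L$ be a large integer, and set
\begin{align}
R=\lceil\ln^2L\rceil,\quad h=L^{-12}.
\end{align}
Constants are independent of $L$ unless they carry the subscript $L$.
The size of a square or cube means its half-width.

\subsection{Critical planes}

A bond of the lattice $h\mathbb{Z}^3$ is called open if $\phi_R>0$ at its midpoint.
Sets of bonds more than $2R$ apart are independent.
In a lattice plane, a bond and its dual bond share their midpoint.
By (i) and (iv), the planar model is therefore self-dual.
It is also positively correlated and has the symmetries of the square lattice.

K\"ohler-Schindler and Tassion\cite{KT} proved the following for every invariant, positively correlated bond model on $\mathbb{Z}^2$.
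The probability of crossing a rectangle the long way is at least $\Psi$ of the probability of crossing it the short way, where $\Psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio.
By self-duality, the short crossing has probability at least $1/2$.
Thus a rectangle of bounded aspect ratio has an open crossing with probability at least $c$, and likewise a dual crossing.
By the Harris inequality, the same holds for an open circuit in an annulus of fixed shape.

Let $p(a,b)$ be the probability of an open arm from a square of size $a$ to the boundary of the concentric square of size $b$.
Joining two arms by circuits and a crossing gives the usual relation
\begin{align}
p(a,b)\,p(b',b'')\le C\,p(a,b'')
\label{eq_qm}
\end{align}
for $a\le b\le b'\le b''$ with $b'/b$ bounded.

We also need the bound
\begin{align}
p(a,b)\ge c\,(a/b)^{1/2}\quad(1\le a\le b,\ b>2R),
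\label{eq_arm}
\end{align}
which is familiar from independent percolation.\cite{BK}
To derive it, take a square of size $b$.
With probability at least $c$, its bottom quarter has an open horizontal crossing and its top quarter a dual one, these events being independent.
Between them runs an interface from the left side to the right side, bordered by an open path and a dual path.
Cover the vertical center line by $Cb/a$ squares of size $a$.
One of them meets the interface, and so has both an open and a dual arm to distance $b$.
For a given square this event therefore has probability at least $ca/b$.
The two arm events are negatively correlated, so the probability is also at most $Cp(a,b)^2$.
This gives Eq.\ (\ref{eq_arm}).

We call a point a seed if $\phi_R>0$ throughout the cube of size $1$ around it.
This has probability at least $c$ for large $R$.
Indeed, by (iv), symmetry and continuity, $\phi$ exceeds some positive constant on some small ball with positive probability.
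The Harris inequality extends this to the cube, and (i) transfers it to $\phi_R$.

Consider two lattice points on a vertical line at distance $d\ge2$.
We call them linked if both are seeds and an open path joins their cubes, staying between their heights and within distance $d$ of the line.
Such a path is produced in a vertical plane by $O(\ln d)$ rectangle crossings, whose sizes grow geometrically from each end.
Hence
\begin{align}
\Pr(\text{linked})\ge d^{-C}.
\label{eq_link}
\end{align}

\subsection{Connecting two planes}

Take $2H$ horizontal planes at heights $10Ri$, with $i=1,\dots,2H$.
The first $H$ are called lower planes and the rest upper planes.
They lie in a slab of thickness $T=30RH$.
We will choose $H$ to be a power of $R$, so that $T=L^{o(1)}$.
Let $S_i$ be the noise within distance $R$ of plane $i$.
The $S_i$ are independent, and $S_i$ determines all bonds in plane $i$.

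Fix a horizontal position $X\in10L\mathbb{Z}^2$.
Let $z$ run over the points of $X+3T\mathbb{Z}^2$ in the square of size $L/2$ about $X$.
Their number $N$ is of order $(L/T)^2$.

Let $A_z^i$ be the event that plane $i$ has an open arm from the square of size $1$ about $z$ to distance $3L$.
Its probability is $p=p(1,3L)$.
Equation (\ref{eq_arm}) gives $Np^2\ge cL/T^2\gg1$.

Let $U_z^i$ be the event that the point $z$ of plane $i$ is linked to the point $3R$ above it if the plane is lower, or $3R$ below it if the plane is upper.
For a lower plane $i$ and an upper plane $j$, we define
\begin{align}
a_z^i=\Pr(U_z^i\,|\,S_i)\,1(A_z^i),
\quad
Q_{ij}=\sum_za_z^ia_z^j .
\end{align}
The overlap $Q_{ij}$ is an increasing function of $S_i$ and $S_j$ alone.
This function is the same for every pair, up to vertical translation.

We first show that the overlap is large with a probability that is not too small.
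The Harris inequality and Eq.\ (\ref{eq_link}) give $\av{a_z^i}\ge R^{-C}p$, and so
\begin{align}
\av{Q_{ij}}\ge R^{-C}Np^2 .
\label{eq_first}
\end{align}

For $z\ne z'$, let $d$ be their distance in the maximum norm, so that $3T\le d\le L$.
The event $A_z^i\cap A_{z'}^i$ requires an arm to distance $d/3$ from each point, and an arm from distance $2d$ to $3L$ around $z$.
These three events are independent.
With Eqs.\ (\ref{eq_qm}) and (\ref{eq_arm}),
\begin{align}
\Pr(A_z^i\cap A_{z'}^i)&\le p(1,d/3)^2\,p(2d,3L)\notag\\
&\le\frac{Cp^2}{p(2d,3L)}\le Cp^2(L/d)^{1/2}.
\end{align}
Since $a_z^i\le1(A_z^i)$, and since $1/d$ is integrable in two dimensions,
\begin{align}
\av{Q_{ij}^2}\le Np^2+Cp^4\sum_{z\ne z'}\frac Ld\le CN^2p^4 .
\end{align}
Put $Q_0=\av{Q_{ij}}/2$, which is at least $L^{1-o(1)}$.
The Paley-Zygmund inequality now yields
\begin{align}
\Pr(Q_{ij}\ge Q_0)\ge\frac{\av{Q_{ij}}^2}{4\av{Q_{ij}^2}}\ge R^{-C_1}\equiv\theta .
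\label{eq_theta}
\end{align}
The constant $C_1$ does not depend on $H$, because Eq.\ (\ref{eq_first}) involves only links of length $3R$.
We may therefore fix $H=\lceil\theta^{-5}\rceil$.

Next we show that a large overlap almost guarantees a connection.
We say that there is a rung at $z$ if $U_z^i$ and $U_z^j$ occur and their free ends are linked.
The middle link is independent of $S_i$ and $S_j$.
Also, $U_z^i$ does not involve $S_j$, and $U_z^j$ does not involve $S_i$.
The Harris inequality at fixed $S_i$ and $S_j$ thus gives
\begin{align}
\Pr(\text{rung at }z\,|\,S_i,S_j)\ge T^{-C}\,\Pr(U_z^i|S_i)\,\Pr(U_z^j|S_j).
\end{align}
Rungs at different $z$ depend on the noise in disjoint columns, so they are conditionally independent.

We call the planes joined at $X$ if some $z$ has a rung together with both arms $A_z^i$ and $A_z^j$.
The two arms are then connected through the seeds.
We obtain
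\begin{align}
\Pr(\text{not joined}\,|\,S_i,S_j)\le\exp(-T^{-C}Q_{ij}).
\end{align}
Summing over the $H^2$ pairs, we conclude that, with probability tending to $1$ as $L\to\infty$, every pair with $Q_{ij}\ge Q_0$ is joined.

\subsection{Network in the slab}

We now regard $10L\mathbb{Z}^2$ as a coarse lattice.
By a circuit around $X$ we mean an open circuit between the squares of sizes $L$ and $2L$ about $X$.
Every arm $A_z^i$ attached to $X$ crosses every such circuit in its plane.

A lower plane $i$ is called rich at $X$ if
\begin{align}
\Pr(Q_{ij}\ge Q_0\,|\,S_i)\ge\theta/2 .
\end{align}
This is an increasing event that does not depend on $j$.
By Eq.\ (\ref{eq_theta}), its probability is at least $\theta/2$.

We say that plane $i$ serves the coarse bond $XX'$ if three conditions hold.
It is rich at both ends, it has a circuit around each end, and it has an open lengthwise crossing of the rectangle of width $2L$ whose axis is $XX'$.
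This crossing meets both circuits.
By the Harris inequality, a given plane serves the bond with probability at least $c\theta^2$.
Some lower plane therefore does so, except with probability $\exp(-c\theta^2H)$.
We assign the lowest such plane to the bond.

Now fix the noise $S_i$ of all lower planes, and suppose that the four bonds at $X$ have planes assigned.
An upper plane $j$ is called a hub at $X$ if it has a circuit around $X$, and $Q_{ij}\ge Q_0$ for each assigned $i$.
These are at most five increasing events in $S_j$, so their joint probability is at least $c\theta^4$.
The upper planes are independent.
A hub therefore exists, except with probability $\exp(-c\theta^4H)\le\exp(-c/\theta)$.

We call $X$ good if its four bonds are served and it has a hub that is joined at $X$ to all the assigned planes.
We have shown that
\begin{align}
\Pr(X\text{ is good})\to1\quad(L\to\infty).
\label{eq_good}
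\end{align}
This event depends only on the noise within horizontal distance $15L$ of $X$.
At a good site, the circuits in the assigned planes are all connected to the circuit in the hub.
Any coarse path of good sites thus lifts to an open path in the slab, staying within horizontal distance $4L$ of it in the maximum norm.

\subsection{Current through the true potential}
\label{sec_true}

It remains to pass from open bonds to tubes in which $\phi$ is strictly positive.
Put $t=L^{-2}$ and $\xi'=\xi-2t$.
We call $X$ conducting if it is good for the noise $\xi'$, and two further conditions hold at every integer point within horizontal distance $15L$ of $X$ in the slab.
The first is that $M\le L$ for both $\xi'$ and $\xi-t$.
The second is that the event in (v) occurs for $\xi'$.

These conditions involve the noise in a volume $\Omega\le CL^2T$.
A uniform shift of order $t$ changes the law of white noise in this volume by at most $Ct\sqrt\Omega$ in total variation, which tends to zero.
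Equation (\ref{eq_good}), (ii) and (v) therefore show that $X$ is conducting with probability tending to $1$.

Consider a bond that is open for $\xi'$ and lies on the lift of a path of conducting sites.
At its midpoint, (iii) and (v) give
\begin{align}
\phi[\xi-t]\ge\phi[\xi']+\frac{t}{9L^2}\ge\frac{1}{9L^4}-Ce^{-cR}.
\end{align}
Within distance $h$ of the bond, $\phi[\xi-t]$ changes by at most $L(2h)^\gamma\ll L^{-4}$.
For large $L$ and all $\nu\ge-t$, we thus have
\begin{align}
\phi[\xi+\nu]\ge\phi[\xi-t]>\epsilon\equiv\frac{1}{10L^4}
\end{align}
in the tube of radius $h$ around the lifted path.

The conducting sites have a range of dependence that is bounded in coarse units.
We now fix $L$ so large that the right-hand side of Eq.\ (\ref{eq_peierls}) is below $2^{-\ell}$, and set $\nu_{\rm c}=t$.
Almost surely, only finitely many nonconducting circuits surround the origin.
Hence there is an infinite conducting path, and an infinite component of $\phi>\epsilon$.

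Next take an $n\times n$ square of coarse sites.
With probability tending to $1$ as $n\to\infty$, every top-to-bottom path, with diagonal steps allowed, contains at least $n/2$ conducting sites.
One must then remove at least $n/2$ conducting sites to disconnect the left side from the right.
By Menger's theorem there are at least $n/2$ disjoint left-to-right conducting paths, and their tubes are disjoint.

Let $\chi$ be any trial function in Eq.\ (\ref{eq_K}), and put $\Phi=x_1+\chi$.
A coarse path of $\ell$ sites lifts to a self-avoiding path of length at most $C_L\ell$.
Since $\chi$ is bounded, $\Phi$ changes by at least $Ln$ between its ends when $n$ is large.
The same holds for its translates by less than $h$.
Applying the Schwarz inequality along each translate and integrating over the translations, we obtain
\begin{align}
\int_{\rm tube}|\nabla\Phi|^2\,{\rm d}\bm{x}\ge c_L\,n^2/\ell .
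\end{align}

The lengths $\ell$ of the disjoint paths add up to at most $n^2$, so $\sum1/\ell\ge1/4$.
The integral of $1(\phi>\epsilon)|\nabla\Phi|^2$ over a fixed box of volume $C_Ln^2$ is therefore at least $c_Ln^2/4$, with probability tending to $1$.
Averaging and using stationarity gives
\begin{align}
\av{1(\phi>\epsilon)\,|\hat{\bm{e}}+\nabla\chi|^2}\ge c_L'>0 .
\end{align}
The constant does not depend on $\chi$, and Eq.\ (\ref{eq_lower}) is proved.

\section{Discussion}
\label{sec_dis}

\subsection{Linear screening and the SCBA}

Reference \onlinecite{OK2} uses Yukawa potentials, with a uniform screening constant fixed by the average density of states.
For $\alpha\to0$, that potential becomes the Gaussian field $\psi$ of Eq.\ (\ref{eq_psi}).
Its self-consistency condition is $m^2=3\av{\psi^2}$, which is the condition in Eq.\ (\ref{eq_m}).
The upper bound in Eq.\ (\ref{eq_main}) therefore holds for that model with the same constant.

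The lower bound carries over as well.
Define $\psi_R$ by smoothly cutting off the positive Yukawa kernel at radius $R$.
Symmetry, monotonicity and regularity hold as before, and a shift $t$ of the noise raises $\psi$ by $t/m^2$.
The one change is that the condition $|\psi-\psi_R|<\epsilon/20$ on a coarse box is not local.
The sum of $\sup|\psi-\psi_R|$ over any $\ell$ boxes has mean at most $\ell L^Ce^{-cR}$.
As a function of $\xi$, it has Lipschitz constant at most $\sqrt\ell\,L^Ce^{-cR}$.
By Gaussian concentration, all $\ell$ boxes fail with probability at most $p_0^\ell$, where $p_0\to0$ as $L\to\infty$.
This suffices for Eq.\ (\ref{eq_peierls}).

The disagreement with Ref.\ \onlinecite{OK2} is thus due to the SCBA and not to the treatment of screening.
We interpret it as follows.
The momentum diffusion rate is an integral of $n_{\rm i}|u(q)|^2q^2$ times a factor that enforces energy conservation.
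For an electron moving through the actual landscape, the angular average of this factor is proportional to $1/(\hbar vq)$, which gives $\int{\rm d}q/q$.
In the SCBA every state has a width $\Gamma\sim\hbar vk_0$, so the factor saturates at $1/\Gamma$ and the logarithm is lost.
In reality this width comes from a local shift of the Weyl point, which is common to the initial and final states.

For $g=1$, the estimate of Ref.\ \onlinecite{Skinner} amounts to replacing $K[\phi^4]$ by $\av{\psi^2}^2$.
It equals one third of our upper bound.
Our result confirms its dependence on $\alpha$, and shows that this dependence rests on percolation.

\subsection{Doping and range of validity}

By (i), $K_{\rm e}$ is a nondecreasing function of $\nu$.
Equation (\ref{eq_split}) then gives
\begin{align}
K[\phi^4](\nu)\ge K_{\rm e}(|\nu|)\ge K_{\rm e}(0)=\tfrac12K[\phi^4](0).
\end{align}
No doping can therefore lower the conductivity below half of its Weyl-point value.
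For $|\nu|\le\nu_{\rm c}$, which is a window $|\bar n|\lesssim\alpha^{3/2}n_{\rm i}$, both carrier types conduct across the sample.

The order of magnitude in Eq.\ (\ref{eq_main}) does not rely on our description of the junction layer.
Equation (\ref{eq_lower}) uses only the region $\phi>\epsilon$, so the lower bound survives even if the layer is insulating.

The expansion parameter in Sec.\ \ref{sec_form} is an inverse logarithm.
For realistic values such as $\alpha\approx0.06$,\cite{OK2} Eq.\ (\ref{eq_main}) gives only the order of magnitude.
Over a limited range of $\alpha$, it would be hard to distinguish from a constant.
As in any bulk result, the sample is taken to be large before $\alpha$ is taken to be small.

\section{Conclusion}
\label{sec_conc}

We have reduced the weak-coupling transport problem at the Weyl point to a random conductor generated by nonlinear Thomas-Fermi screening.
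For this conductor we proved that electrons and holes decouple, that each forms a conducting infinite network, and that the total conductivity obeys an explicit upper bound.
The Weyl-point conductivity consequently vanishes as $n_{\rm i}^{1/3}/\ln(1/\alpha)$, with a positive universal coefficient that is at most $0.126\,g^{1/3}e^2/\hbar$.
The precise coefficient remains to be evaluated from Eqs.\ (\ref{eq_TF}) and (\ref{eq_K}).

\appendix*

\section{Estimates for the screening equation}

We prove properties (i)--(v) of Sec.\ \ref{sec_prop}.
Let $\psi_0$ be the convolution of $\xi$ with the kernel $1/(4\pi|\bm{x}|)$, smoothly cut off inside the unit ball.
Then $-\nabla^2\psi_0=\xi+\nu-\zeta$, where $\zeta$ is a smooth stationary Gaussian field.
The mean square increments of $\psi_0$ are at most $C|\bm{x}-\bm{x}'|$.
By Kolmogorov's criterion, its local H\"older norm of exponent $\gamma<1/2$ has all moments.
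For any solution, $w=\phi-\psi_0$ obeys the classical equation
\begin{align}
\nabla^2w=(\psi_0+w)^3-\zeta .
\label{eq_w}
\end{align}
The Dirichlet problem in a ball is uniquely solvable, by convexity.

\emph{Property (i).}
We follow the method of Brezis.\cite{Brezis}
The difference $\omega=\phi_1-\phi_2$ of two solutions in $B(0,R)$ satisfies $\nabla^2\omega=W\omega$, where
\begin{align}
W=\phi_1^2+\phi_1\phi_2+\phi_2^2\ge\max\Bigl(\frac{\omega^2}{4},\frac{3\phi_1^2}{4}\Bigr).
\label{eq_W}
\end{align}
The barrier $b=6R/(R^2-|\bm{x}|^2)$ diverges at the surface, and
\begin{align}
\nabla^2b=\frac{6R(6R^2+2|\bm{x}|^2)}{(R^2-|\bm{x}|^2)^3}\le\frac{b^3}{4}.
\end{align}
Hence $\pm\omega-b$ cannot have a positive maximum, and $|\omega|\le b$.

It follows that Dirichlet solutions in growing balls converge, that the limit is the only solution in the whole space, and that $|\phi-\phi_R|\le6/R$.
The symmetries follow from uniqueness.
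If a function $f\ge0$ is added to $\xi$, the change of the solution obeys
\begin{align}
(-\nabla^2+W)\,\omega=f .
\label{eq_resp}
\end{align}
The maximum principle gives $\omega\ge0$ in a ball, and hence also in the limit.

\emph{Property (ii).}
Let $a=\sup|\psi_0|+\sup|\zeta|^{1/3}$, with the suprema taken over $B(\bm{x},3)$.
Where $w>a$, Eq.\ (\ref{eq_w}) gives $\nabla^2(w-a)\ge(w-a)^3$.
The same holds for $-w$.
The barrier with $R=3$ then gives $|w|\le a+4$ on $B(\bm{x},2)$, which also bounds $\nabla^2w$ there.
The interior gradient estimate for the Poisson equation bounds $\nabla w$ on $B(\bm{x},1)$ by a polynomial in $a$.
Adding the H\"older norm of $\psi_0$ defines $M$.

\emph{Property (iii).}
In Eq.\ (\ref{eq_resp}) we have $W\le3M_0^2$ on $B(\bm{x},1)$, and $\omega\ge0$ on its surface.
The function $t(1-|\bm{y}-\bm{x}|^2)/(9M_0^2)$ of $\bm{y}$ is a subsolution that vanishes on the surface.
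It therefore lies below $\omega$.

\emph{Property (iv).}
Write $\xi=Zf+\xi_\perp$, where $f$ is the indicator of $B(\bm{x},1)$ normalized in $L^2$.
The standard Gaussian variable $Z$ is independent of $\xi_\perp$.
Fix $\xi_\perp$.
By (iii), the values of $Z$ for which $|\phi(\bm{x})|\le\eta$ and $M\le\eta^{-1/4}$ lie in an interval of length $C\eta^{1/2}$.
Since $\Pr(M>\eta^{-1/4})\le C\eta$, the bound follows.
The same argument applies to $\phi_R$.

\emph{Property (v).}
Let $\omega$ be the difference between $\phi$ and any other solution in $B(\bm{x},R-1)$.
Tile space by cubes $\Delta$ of unit side, and let $\bar\omega(\Delta)$ be the maximum of $|\omega|$ on $\Delta$.
We first show that $\bar\omega$ contracts from one cube to the next.

On the concentric cube of side $3$, let $Y$ solve $\nabla^2Y=\tilde WY$ with boundary value $1$.
Here $\tilde W=\min(W,1)$ on $\Delta$, and $\tilde W=0$ elsewhere.
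Since $\nabla^2|\omega|\ge\tilde W|\omega|$, the maximum principle gives
\begin{align}
|\omega|\le Y\max_{\Delta'}\bar\omega(\Delta'),
\end{align}
where $\Delta'$ runs over the 26 neighbors of $\Delta$.

With the Dirichlet Green's function $G$ of the larger cube, we have $1-Y=\int G\tilde WY$.
The bound $G\le1/(4\pi|\bm{y}-\bm{y}'|)$ gives $Y\ge1/2$.
Also $G\ge c$ when both of its arguments lie in $\Delta$.
Using Eq.\ (\ref{eq_W}), we obtain on $\Delta$
\begin{align}
1-Y\ge c\int_\Delta\min(\phi^2,1)\ge\frac{c}{M^2}\int_\Delta\phi^2,
\end{align}
where $M$ is evaluated at the center of $\Delta$.

Now test Eq.\ (\ref{eq_TF}) against a fixed smooth bump $f$ in $\Delta$.
The Gaussian variable $Z_\Delta=\int(\xi+\nu)f$ satisfies $Z_\Delta^2\le CM^4\int_\Delta\phi^2$.
Therefore
\begin{align}
\bar\omega(\Delta)\le(1-\beta_\Delta)\max_{\Delta'}\bar\omega(\Delta'),
\quad
\beta_\Delta=cZ_\Delta^2/M^6 .
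\end{align}
The variables $\beta_\Delta$ are almost surely positive, and each depends only on the nearby noise.

Call a cube bad if $\beta_\Delta<\beta_0$, with $\beta_0>0$ so small that the right-hand side of Eq.\ (\ref{eq_peierls}) is below $2^{-\ell}$.
Start from a cube that meets $B(\bm{x},1)$ and has $\bar\omega>0$, and step $\ell=\lfloor R/4\rfloor$ times to the neighbor with the largest $\bar\omega$.
The values increase strictly, so the path is self-avoiding.
It stays in $B(\bm{x},R/2+3)$, where the barrier gives $|\omega|\le C$.
Except with probability $Ce^{-cR}$, every such path has at least $\ell/2$ cubes that are not bad.
On this event, which depends only on the noise in $B(\bm{x},R)$,
\begin{align}
|\omega|\le C(1-\beta_0)^{\ell/2}\quad\text{on }B(\bm{x},1).
\end{align}
For each $\bm{y}\in B(\bm{x},1)$, we take the other solution to be the Dirichlet solution in $B(\bm{y},R)$.
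This proves (v).

\end{document}
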